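# A short proof of the linear exponential comonad on s-finite kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamano showed that finite multisets carry a linear exponential comonad on the opposite of the category of s-finite kernels. We give a short, self-contained proof, valid for all measurable spaces and all s-finite kernels. It uses one auxiliary kernel, which lists a multiset in uniformly random order. This kernel settles every question of measurability and s-finiteness, and the axioms then reduce to checks on one-element multisets. The proof needs no categorical limits and no analysis of measurable sets. As a complement, we recover the comparison with probabilistic coherence spaces, with a necessary correction.

## 1. The theorem

### Kernels

A *kernel* $f:X\to Y$ between measurable spaces is a function $f(x,E)\in[0,\infty]$ that is a measure in $E$ and measurable in $x$. It is *finite* if $\sup_x f(x,Y)<\infty$, and *s-finite* if it is a countable sum of finite kernels.

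The setting of the theorem is the symmetric monoidal category $\mathcal K$ of measurable spaces and s-finite kernels [St, CJ]. Its tensor is $X\otimes Y=X\times Y$, its unit is the one-point space $1$, and

$$(gf)(x,E)=\int f(x,dy)\,g(y,E),\qquad (f\otimes f')((x,x'),E)=\iint 1_E(y,y')\,f(x,dy)\,f'(x',dy').$$

We regard a measurable function $\varphi$ as the kernel $x\mapsto\delta_{\varphi(x)}$. This respects composition and products. The associators, the unitors and the symmetry $\gamma$ are the usual functions. We suppress associators and unitors.

### Multisets

Let $LX=\coprod_{n\ge0}X^n$ be the measurable space of finite lists. Let $MX$ be the set of finite multisets $[x_1,\dots,x_n]$ of points of $X$. Let $q:LX\to MX$ forget the order, and let $q_n$ be its restriction to $X^n$.

A set $E\subseteq MX$ is *measurable* if $q^{-1}E$ is. Thus a function on $MX$ is measurable exactly when its composite with every $q_n$ is. This is the exponential space $X_e$ of [H1]. The other usual descriptions of its σ-algebra are not needed in the proof; Section 5 shows that they agree with this one.

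The structure maps are the following functions. Their names refer to their roles in $\mathcal K^{\mathrm{op}}$, where the arrows are reversed.

| Name | Map in $\mathcal K$ | Formula |
|---|---|---|
| dereliction | $\eta:X\to MX$ | $x\mapsto[x]$ |
| weakening | $o:1\to MX$ | $*\mapsto[\,]$ |
| contraction | $a:MX\otimes MX\to MX$ | $(\xi,\zeta)\mapsto\xi+\zeta$ |
| storage | $\mu:MMX\to MX$ | $[\xi_1,\dots,\xi_n]\mapsto\xi_1+\dots+\xi_n$ |
| monoidal map | $z:M(X\otimes Y)\to MX\otimes MY$ | $[(x_i,y_i)]_i\mapsto([x_i]_i,[y_i]_i)$ |
| monoidal unit map | $t:M1\to1$ | $\xi\mapsto *$ |

A *linear exponential comonad* [HS] is a symmetric monoidal comonad together with monoidal natural transformations, contraction and weakening, such that:

- contraction and weakening form a commutative comonoid at each object;
- both are coalgebra morphisms;
- storage is a comonoid morphism.

Section 3.3 spells out these conditions.

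**Theorem** (Hamano [H1, Theorem 3.25]). *The six functions above are measurable. For every s-finite kernel $f:X\to Y$, the formula*

$$Mf([x_1,\dots,x_n],E)=f^{\otimes n}\big((x_1,\dots,x_n),\,q_n^{-1}E\big)\tag{1}$$

*defines an s-finite kernel $MX\to MY$. These data form a linear exponential comonad on $\mathcal K^{\mathrm{op}}$.*

**Degree zero.** As printed, [H1] gives $t$ mass $0$ at the empty multiset (Definition 3.19), and in one proof takes $f^{\otimes0}$ to be $0$. The axioms force both values to be $1$, as they are here. For $t$, evaluate the unit law $(t\otimes\mathrm{id})z=\mathrm{id}$ at $[\,]$. For $f^{\otimes0}$, use the naturality law $Mf\,o=o$. In all other respects our data are those of [H1].

## 2. Previous proofs and what is new

I know of two earlier routes to the theorem.

1. **Direct verification** [H1]. This uses the Carter–Prenter theory of exponential spaces [CP], proves separately that storage is measurable, and checks the axioms by integral calculations. Its proof of functoriality uses Lemma 3.10 there, which asserts that every measurable subset of $X^n$ is a countable disjoint union of rectangles. That assertion fails for the diagonal of $[0,1]^2$.

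2. **The free exponential** [H2]. Hamano later obtained cofree commutative comonoids in $\mathcal K^{\mathrm{op}}$ from the theorem of Melliès, Tabareau and Tasson [MTT]. That theorem needs four things: equalisers of the symmetries of $(X\mathbin{\&}1)^{\otimes n}$, their preservation by tensor products, the limit of the chain they form, and its preservation by tensor products. A second general theorem, due to Lafont [La, Me], then turns cofree comonoids into a linear exponential comonad.

For weighted relations, the discrete analogue is due to Laird, Manzonetto, McCusker and Pagani [LMMP]. Dash and Staton [DS] treat the multiset monad on measurable spaces and its interaction with probability measures.

**What is new** is the proof, not the statement. Lemmas 1 and 2 below replace the four limit conditions and the theorem of [MTT]. They also replace the measure-theoretic analysis in [H1]. Two observations make this possible.

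- If $r$ is the random-ordering kernel, then addition of multisets is measurable simply because $r\otimes r$ is a kernel.
- Every kernel we need out of $MX$ is a composite with $r$. It is therefore automatically measurable and s-finite.

Lemma 2 also gives the freeness result of [H2] for $\mathcal K^{\mathrm{op}}$. Lafont's theorem is not cited in the proof: its argument is carried out in full in Section 3.3.

**Credit for the ingredients.** The kernel $r$ is Jacobs's *arrangement* map [J1, J2]. Left inverses of the symmetry equalisers also appear in [H2]. Describing a homomorphism by its components in each degree, as in (2) below, is standard for symmetric algebras. Geoffroy, Tasson and Walch [GTW] use that description to test whether an exponential already known to exist is free.

## 3. Proof of the theorem

### 3.1 Random ordering

**Lemma 1.** *The formula*

$$r([x_1,\dots,x_n],D)=\frac1{n!}\sum_{\sigma\in S_n}1_D(x_{\sigma(1)},\dots,x_{\sigma(n)})$$

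*defines a probability kernel $r:MX\to LX$. Moreover $\eta$, $o$ and $a$ are measurable.*

*Proof.* The right side does not depend on the order of the $x_i$, and it is a probability measure in $D$. It is measurable in $(x_1,\dots,x_n)\in X^n$, so $r(\cdot,D)$ is measurable on $MX$.

The maps $\eta=q_1$ and $o=q_0$ are measurable. So is the map $p:LX\times LX\to MX$ given by $p(x,y)=q(x)+q(y)$, since its restriction to each $X^n\times X^k$ is $q_{n+k}$.

The measure $(r\otimes r)((\xi,\zeta),\cdot)$ is a finite average of Dirac measures at points where $p$ equals $\xi+\zeta$. Hence, for measurable $E\subseteq MX$,

$$1_E(\xi+\zeta)=(r\otimes r)\big((\xi,\zeta),\,p^{-1}E\big).$$

The right side is measurable in $(\xi,\zeta)$ because $r\otimes r$ is a kernel. So $a$ is measurable. ∎

### 3.2 Extension from one-element multisets

We write $a:A\otimes A\to A$ and $o:1\to A$ for the operations of any commutative monoid $A$ in $\mathcal K$. A *homomorphism* is an s-finite kernel $h$ with $ha=a(h\otimes h)$ and $ho=o$.

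Let $a_n:A^{\otimes n}\to A$ be the $n$-fold operation, with $a_0=o$ and $a_1=\mathrm{id}$. The monoid laws give $a_{n+k}=a(a_n\otimes a_k)$, and $a_n\sigma=a_n$ for every permutation $\sigma$ of the factors. A homomorphism satisfies $ha_n=a_nh^{\otimes n}$.

By Lemma 1, $MX$ is a commutative monoid in $\mathcal K$. In it we have $q_n=a_n\eta^{\otimes n}$.

**Lemma 2.** *Let $A$ be a commutative monoid in $\mathcal K$, and let $f:X\to A$ be s-finite. There is a unique homomorphism $\widehat f:MX\to A$ with $\widehat f\eta=f$. It is determined by*

$$\widehat f\,q_n=a_nf^{\otimes n}\qquad(n\ge0).\tag{2}$$

*Proof.* For a function $\varphi$ we have $(h\varphi)(x,\cdot)=h(\varphi(x),\cdot)$. So a kernel is determined by its composites with any jointly surjective family of measurable functions. The $q_n$ form such a family, and so do the $q_n\otimes q_k$. Put $f_n=a_nf^{\otimes n}$.

*Uniqueness.* If $h$ is a homomorphism and $h\eta=f$, then $hq_n=ha_n\eta^{\otimes n}=a_n(h\eta)^{\otimes n}=f_n$.

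*Existence.* Let $F:LX\to A$ be the kernel equal to $f_n$ on $X^n$. It is s-finite: write each $f_n$ as a countable sum of finite kernels, and extend each summand by zero. Define

$$\widehat f=Fr.$$

Since $f_n\sigma=a_n\sigma f^{\otimes n}=f_n$, we get $\widehat fq_n=\frac1{n!}\sum_\sigma f_n\sigma=f_n$. This is (2). The cases $n=0$ and $n=1$ give $\widehat fo=o$ and $\widehat f\eta=f$. Finally,

$$\widehat f\,a\,(q_n\otimes q_k)=\widehat f\,q_{n+k}=f_{n+k}=a(f_n\otimes f_k)=a(\widehat f\otimes\widehat f)(q_n\otimes q_k)$$

for all $n$ and $k$. Hence $\widehat fa=a(\widehat f\otimes\widehat f)$. ∎

### 3.3 The axioms

Give $1$ its trivial monoid structure, and give tensor products the componentwise structure. We claim that

$$Mf=\widehat{\eta f},\qquad \mu=\widehat{\mathrm{id}_{MX}},\qquad z=\widehat{\eta\otimes\eta},\qquad t=\widehat{\mathrm{id}_1}.$$

Indeed, (2) gives $\widehat{\eta f}\,q_n=q_nf^{\otimes n}$, which is (1). In the other three cases, (2) gives the Dirac measures at the values listed in Section 1.

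It follows that $Mf$ is an s-finite kernel and that $\mu,z,t$ are measurable. All four are homomorphisms, and

$$Mf\,\eta=\eta f,\qquad \mu\eta=\mathrm{id},\qquad z\eta=\eta\otimes\eta,\qquad t\eta=\mathrm{id}.\tag{3}$$

We now check all the axioms, written in $\mathcal K$.

**Axioms that hold by construction.**

- $(MX,a,o)$ is a commutative monoid, so it is a commutative comonoid in $\mathcal K^{\mathrm{op}}$.
- The equations (3) are the naturality of dereliction, the first counit law, and the two monoidality laws for dereliction.
- $Mf$ is a homomorphism: $Mf\,a=a(Mf\otimes Mf)$ and $Mf\,o=o$. This is the naturality of contraction and weakening.
- $\mu$ is a homomorphism: $\mu a=a(\mu\otimes\mu)$ and $\mu o=o$. This says that storage is a comonoid morphism.
- $z$ and $t$ are homomorphisms. This is the monoidality of contraction and weakening:

$$za=(a\otimes a)(\mathrm{id}\otimes\gamma\otimes\mathrm{id})(z\otimes z),\qquad ta=t\otimes t,\qquad zo=o\otimes o,\qquad to=\mathrm{id}.$$

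**The remaining axioms.** Composites and tensor products of homomorphisms are homomorphisms. So are the symmetries, associators and unitors. So are $o$ and, by commutativity, $a$.

Each equation in the table below is therefore an equation between two homomorphisms out of some space $MZ$. By Lemma 2, it suffices to compare the two sides after precomposing with $\eta$. The rules (3) then reduce both sides to the entry in the last column.

| Axiom in $\mathcal K^{\mathrm{op}}$ | Equation in $\mathcal K$ | Either side, precomposed with $\eta$ |
|---|---|---|
| identities are preserved | $M\mathrm{id}=\mathrm{id}$ | $\eta$ |
| composition is preserved | $M(gf)=Mg\,Mf$ | $\eta gf$ |
| storage is natural | $Mf\,\mu=\mu\,MMf$ | $Mf$ |
| second counit law | $\mu\,M\eta=\mathrm{id}$ | $\eta$ |
| coassociativity | $\mu\mu=\mu\,M\mu$ | $\mu$ |
| monoidal map is natural | $(Mf\otimes Mg)z=z\,M(f\otimes g)$ | $\eta f\otimes\eta g$ |
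| monoidal map is associative | $(z\otimes\mathrm{id})z=(\mathrm{id}\otimes z)z$ | $\eta\otimes\eta\otimes\eta$ |
| monoidal map is unital | $(t\otimes\mathrm{id})z=\mathrm{id}=(\mathrm{id}\otimes t)z$ | $\eta$ |
| monoidal map is symmetric | $\gamma z=z\,M\gamma$ | $(\eta\otimes\eta)\gamma$ |
| storage is monoidal (tensor) | $z\mu=(\mu\otimes\mu)z\,Mz$ | $z$ |
| storage is monoidal (unit) | $t\mu=t\,Mt$ | $t$ |
| contraction is a coalgebra morphism | $\mu\,Ma=a(\mu\otimes\mu)z$ | $a$ |
| weakening is a coalgebra morphism | $\mu\,Mo=ot$ | $o$ |

The longest reduction is

$$(\mu\otimes\mu)\,z\,Mz\,\eta=(\mu\otimes\mu)\,z\,\eta\,z=(\mu\eta\otimes\mu\eta)\,z=z.$$

This proves the theorem. ∎

## 4. Complement: probabilistic coherence spaces

The proof of the theorem is complete. We now show that Lemma 2 also gives the application to probabilistic coherence spaces in [H1]. The glueing construction is that of Hyland and Schalk [HS]; see also [H2].

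### The tight category

A morphism $u:X\to1$ of $\mathcal K$ is a measurable function $X\to[0,\infty]$. A morphism $\rho:1\to X$ is an s-finite measure, and $u\rho=\int u\,d\rho$. For a set $G$ of functions, let $G^\circ$ be the set of $\rho$ with $u\rho\le1$ for all $u\in G$. The polar of a set of measures is defined symmetrically.

The *tight category* $\mathcal T$ has as objects the pairs $(X,U)$ with $U=U^{\circ\circ}$. A morphism $(X,U)\to(Y,V)$ is an s-finite kernel $f:Y\to X$ with $Uf\subseteq V$, or equivalently $fV^\circ\subseteq U^\circ$. The tensor product is $(X\otimes Y,(U\otimes V)^{\circ\circ})$, and its unit is $(1,\{\mathrm{id}\}^{\circ\circ})$.

By (2), we have $\widehat u([x_1,\dots,x_n])=\prod_i u(x_i)$.

**Corollary 3.** *The formula $!(X,U)=(MX,\{\widehat u:u\in U\}^{\circ\circ})$ lifts the linear exponential comonad to $\mathcal T$.*

*Proof.* Suppose $Gf\subseteq V=V^{\circ\circ}$. Then $fV^\circ\subseteq G^\circ$, and so $G^{\circ\circ}f\subseteq V$.

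Apply this first to $f=\mathrm{id}\otimes v$ with $v\in H$, and then to $f=u\otimes\mathrm{id}$ with $u\in G^{\circ\circ}$. We obtain $G^{\circ\circ}\otimes H^{\circ\circ}\subseteq(G\otimes H)^{\circ\circ}$. So being a morphism can be tested on generators, and for a tensor product it can be tested on tensors of generators. In particular, the symmetric monoidal structure lifts to $\mathcal T$.

By definition,

$$\widehat u\eta=u,\qquad \widehat ua=\widehat u\otimes\widehat u,\qquad \widehat uo=\mathrm{id},\qquad t=\widehat{\mathrm{id}_1}.$$

Precomposing with $\eta$ and using Lemma 2, we also get

$$\widehat u\,Mf=\widehat{uf},\qquad \widehat u\mu=\widehat{\widehat u},\qquad(\widehat u\otimes\widehat v)z=\widehat{u\otimes v}.$$

Hence all the structure maps are morphisms of $\mathcal T$, and $Mf$ is one whenever $f$ is. The axioms are equations between kernels and have already been proved. ∎

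### Countable spaces

A *probabilistic coherence space* [DE] is a countable set $X$ with a set $U\subseteq[0,\infty)^X$ such that $U=U^{\perp\perp}$ and

$$0<\sup_{u\in U}u(x)<\infty\qquad\text{for every }x\in X.\tag{B}$$

Here $\perp$ is the polar taken among vectors with finite entries. A morphism $(X,U)\to(Y,V)$ of the category $\mathbf{Pcoh}$ is a matrix $T\in[0,\infty)^{X\times Y}$ such that

$$\sum_{x,y}u(x)\,T_{x,y}\,\rho(y)\le1\qquad(u\in U,\ \rho\in V^\perp).\tag{4}$$

The tensor product and the exponential are the $\perp\perp$-closures of the sets of vectors $u\otimes v$ and $\widehat u$ respectively.

**Corollary 4.** *$\mathbf{Pcoh}$ is equivalent to the full subcategory of $\mathcal T$ on the countable objects that satisfy (B). The equivalence preserves the tensor product and the exponential comonad.*

*Proof.* A countable measurable space is partitioned into measurable atoms. In $\mathcal K$ it is isomorphic to the discrete space of its atoms: any choice of representatives inverts the quotient map. This isomorphism respects (B), so we may take all spaces discrete. The morphisms $f:Y\to X$ of $\mathcal K$ are then exactly the $[0,\infty]$-valued matrices $T_{x,y}=f(y,\{x\})$.

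Suppose a set $G$ of vectors has coordinate suprema $b_x\in(0,\infty)$. Every $\rho\in G^\circ$ satisfies $\rho(x)\le1/b_x$, and $\delta_x/b_x\in G^\circ$. So $G^\circ$ has coordinate suprema $1/b_x$, and $G^\circ=G^\perp$. Repeating the argument shows that $G^{\circ\circ}=G^{\perp\perp}$ and that this set satisfies (B). The objects of the two categories therefore agree.

The condition $Uf\subseteq V$ is (4). It forces $T$ to have finite entries, because $U$ and $V^\perp$ have positive coordinate suprema. So the morphisms agree too.

The generating sets $\{u\otimes v\}$ and $\{\widehat u\}$ satisfy (B). For positivity in the second case, note that $U$ is convex, so some $u\in U$ is positive on any given finite set. Hence the tensor products and the exponentials agree on objects. The tensor product of kernels is that of matrices, and (1) reads

$$(!T)_{\xi,[y_1,\dots,y_n]}=\sum_{(x_1,\dots,x_n)\in q_n^{-1}\{\xi\}}\ \prod_{i=1}^nT_{x_i,y_i}.$$

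Dereliction and storage have the matrices $\delta_{\xi,[x]}$ and $\delta_{\xi,\,\xi_1+\dots+\xi_n}$. These are the Danos–Ehrhard formulas. ∎

**Condition (B) cannot be dropped.** Theorem 5.19 of [H1] states the equivalence for all countable objects of $\mathcal T$, and in that form it is false. The object $(1,[0,\infty])$ has endomorphism monoid $([0,\infty],\cdot)$. This monoid is commutative and has three idempotents.

No object of $\mathbf{Pcoh}$ has such an endomorphism monoid. If the underlying set has at most one point, the monoid is trivial or is $([0,1],\cdot)$, so it has at most two idempotents. If there are distinct points $x,y$, then small positive multiples of the matrix units $E_{xx}$ and $E_{xy}$ are endomorphisms that do not commute.

## 5. Complement: other descriptions of the σ-algebra

Let $\mathcal Q$ be the quotient σ-algebra on $MX$ used above. In [H1], following [CP], it is also described in two other ways:

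- as the σ-algebra $\mathcal P$ generated by the sets $q(A_1\times\dots\times A_n)$ with each $A_i$ measurable;
- as the σ-algebra $\mathcal N$ generated by the counting functions $\xi\mapsto\xi(A)$ with $A$ measurable.

For completeness, we show with the kernel $r$ that the three agree.

We have $\mathcal N\subseteq\mathcal P$, because $\{\xi:\xi(A)=k\}=\bigcup_l q(A^k\times(X\setminus A)^l)$. We have $\mathcal P\subseteq\mathcal Q$, because $q^{-1}q(A_1\times\dots\times A_n)$ is a finite union of rectangles.

Now let $D=A_1\times\dots\times A_n$, and let $B_1,\dots,B_k$ be the finite partition of $X$ generated by the $A_i$. The number $r(\xi,D)$ depends only on $(\xi(B_1),\dots,\xi(B_k))\in\mathbb N^k$, so $r(\cdot,D)$ is $\mathcal N$-measurable. By Dynkin's π–λ theorem, the same holds for every measurable $D\subseteq X^n$. Summing over $n$, it holds for every measurable $D\subseteq LX$.

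For $E\in\mathcal Q$ we have $1_E=r(\cdot,q^{-1}E)$. Hence $\mathcal Q\subseteq\mathcal N$. ∎
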